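# One volume inequality proves both Genest–Ouimet–Richards bounds for Wishart blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genest, Ouimet and Richards bounded, from below and from above, the expected product of completely monotone functions of the diagonal blocks of a Wishart matrix. They used a different argument for each bound. We obtain both bounds in one line, by splitting the rows of a single matrix twice. The only inequality needed follows from "volume equals base times height", and we prove it. Changing one block of the same matrix gives the best possible upper bound.

## 1. The theorem and what is new

Write $|\cdot|$ for the determinant and $\operatorname{etr}=\exp\operatorname{tr}$. Let $\mathcal S_+^q$ and $\mathcal S_{++}^q$ be the cones of real positive semidefinite and positive definite $q\times q$ matrices. For $\alpha>p-1$ and $\Sigma\in\mathcal S_{++}^p$, the Wishart law $\mathcal W_p(\alpha,\Sigma)$ has density

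$$
f_\Sigma(x)=\frac{|x|^{(\alpha-p-1)/2}\operatorname{etr}(-\Sigma^{-1}x/2)}{|2\Sigma|^{\alpha/2}\,\Gamma_p(\alpha/2)},\qquad x\in\mathcal S_{++}^p .
$$

Let $X\sim\mathcal W_p(\alpha,\Sigma)$, and partition all $p\times p$ matrices into blocks according to $p=p_1+\dots+p_d$. Let $\Sigma=MM^\top$ be the block Cholesky decomposition: $M$ is block lower triangular and $M_{ii}\in\mathcal S_{++}^{p_i}$.

For each $i$, let $\phi_i:\mathcal S_{++}^{p_i}\to[0,\infty)$ be *matrix-variate completely monotone*. As in [2], this means that

$$
\phi_i(x)=\int_{\mathcal S_+^{p_i}}\operatorname{etr}(-T_i x)\,\mu_i(dT_i)
$$

for a positive measure $\mu_i$. This measure is $\sigma$-finite because $\phi_i(I)<\infty$.

**Theorem 1 (Genest–Ouimet–Richards).** *For every partition of $\{1,\dots,d\}$ into two sets $J$ and $K$,*

$$
\mathsf E\Big[\prod_{i\in J}\phi_i(X_{ii})\Big]\,\mathsf E\Big[\prod_{i\in K}\phi_i(X_{ii})\Big]
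\;\le\;\mathsf E\Big[\prod_{i=1}^d\phi_i(X_{ii})\Big]
\;\le\;\prod_{i=1}^d\int_{\mathcal S_+^{p_i}}\frac{2^{p_i\alpha/2}\,\mu_i(dT_i)}{|I+\sqrt2\,T_i^{1/2}M_{ii}|^{\alpha}} .
$$

This is the main theorem of [2], the first theorem of its Section 3. It is stated there for $J=\{1,\dots,k-1\}$ and with all terms finite. Here the terms may be infinite, with $0\cdot\infty=0$. Empty products and determinants equal $1$.

**Previous results.** Wei [8, Theorem 3.2] proved both bounds for $1\times1$ blocks and negative powers. Genest and Ouimet [1] proved the lower bound for completely monotone functions of the traces of the blocks. The general case is proved in [2] by two separate arguments.

- The lower bound compares $X$ with a second Wishart matrix in a matrix-variate Laplace transform order. It rests on two propositions about that order, on Fischer's determinant inequality, and on the theorem on Wishart marginals.
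- The upper bound adapts Wei's argument. It rests on a matrix parallelogram identity and on the monotonicity of the determinant in the Loewner order.

The surrounding conjectures have since been settled. Ouimet and Greaves [7] proved the strong Gaussian product inequality. Zhao [10] and then Wang [9] proved its analogue for positive powers of Wishart minors. Zhao [11] also proved the lower-tail conjecture of [2], using Royen's Gaussian correlation argument. That result gives another route to the lower bound for inverse powers of determinants, with much heavier tools. The original proof is the simplest earlier proof of Theorem 1 that I know.

**What is new.**

1. The upper bound needs no argument of its own. Both bounds are the same volume inequality, applied to the rows of one matrix (Section 2). The proof quotes no lemma of [2] and no matrix inequality.
2. The same proof, with one block changed, improves the upper bound to the optimal one (Section 3). For inverse minors this gives a closed form, which replaces the finiteness proof and the zonal-polynomial calculation in Appendices B and C of [2].

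The reduction to exponential functions and the matrix $V$ below come from [8] and [2]. The determinant inequalities that appear are known, and are credited where they occur.

## 2. Proof of Theorem 1

For a real matrix $C$, put $g(C)=|CC^\top|$. This is the squared volume of the parallelotope spanned by the rows of $C$. The following lemma is the geometric form of Fischer's inequality [3, Theorem 7.8.5], with its classical proof.

**Lemma.** *If the rows of $C$ are split into two matrices $C'$ and $C''$, then $g(C)\le g(C')\,g(C'')$.*

*Proof.* Subtract from each row its orthogonal projection onto the span of the earlier rows. This multiplies $C$ on the left by a unit triangular matrix, so it preserves $g(C)$, and it makes the rows orthogonal. Hence $g(C)$ is the product of the squared distances from each row to the span of the earlier rows. In $C'$ or $C''$, a row keeps only some of its earlier rows, so its distance can only increase. ∎

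*Proof of Theorem 1.* Fix $T_i\in\mathcal S_+^{p_i}$ for each $i$. Put

$$
T=\operatorname{diag}(T_1,\dots,T_d),\qquad V=\sqrt2\,T^{1/2}M,\qquad
C=\begin{pmatrix} I&V\\ -I&I\end{pmatrix}.
$$

Let $A=(I\;\;V)$ be the top half of $C$. For $L\subseteq\{1,\dots,d\}$, let $A_L$ and $V_L$ consist of the block rows of $A$ and $V$ indexed by $L$. Let $T_L$ be $T$ with the blocks outside $L$ set to zero.

**Expectations are volumes.** For $H\in\mathcal S_+^p$, the formula for the density gives

$$
\operatorname{etr}(-Hx)f_\Sigma(x)=|I+2H\Sigma|^{-\alpha/2}f_{(\Sigma^{-1}+2H)^{-1}}(x).
$$

Integrating, we get the usual Laplace transform

$$
\mathsf E\operatorname{etr}(-HX)=|I+2H\Sigma|^{-\alpha/2}. \tag{1}
$$

Since $V_L^\top V_L=2M^\top T_LM$, the identity $|I+PQ|=|I+QP|$ gives

$$
|I+2T_L\Sigma|=|I+V_L^\top V_L|=|I+V_LV_L^\top|=g(A_L).
$$

Therefore

$$
\mathsf E\prod_{i\in L}\operatorname{etr}(-T_iX_{ii})=g(A_L)^{-\alpha/2}. \tag{2}
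$$

**Split the rows twice.** Adding the top half of $C$ to the bottom half shows that $|C|=|I+V|$. The bottom half $(-I\;\;I)$ has squared volume $|2I|=2^p$. Split $C$ into its two halves, and then split $A$ into $A_J$ and $A_K$. The lemma gives

$$
\boxed{\;|I+V|^2=g(C)\;\le\;2^p\,g(A)\;\le\;2^p\,g(A_J)\,g(A_K).\;} \tag{3}
$$

**Integrate.** Since $V$ is block lower triangular, $|I+V|=\prod_i|I+\sqrt2\,T_i^{1/2}M_{ii}|$. The $i$th factor equals $|I+\sqrt2\,T_i^{1/4}M_{ii}T_i^{1/4}|$, so it is positive. Divide (3) by $2^p$ and raise it to the power $-\alpha/2$:

$$
g(A_J)^{-\alpha/2}\,g(A_K)^{-\alpha/2}\;\le\; g(A)^{-\alpha/2}\;\le\;\prod_{i=1}^d\frac{2^{p_i\alpha/2}}{|I+\sqrt2\,T_i^{1/2}M_{ii}|^{\alpha}} .
$$

Integrate against $\mu_1(dT_1)\cdots\mu_d(dT_d)$. The two factors on the left depend on disjoint sets of variables. By (2) and Tonelli's theorem, the three integrals are the three terms of Theorem 1. ∎

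## 3. The optimal upper bound from the same matrix

This section is not needed for Theorem 1. Put $S_i=M_{ii}^2$. These matrices are the successive Schur complements of $\Sigma$.

**Theorem 2.** *Let $Y_i\sim\mathcal W_{p_i}(\alpha,S_i)$. Then*

$$
\mathsf E\prod_{i=1}^d\phi_i(X_{ii})\;\le\;\prod_{i=1}^d\mathsf E\,\phi_i(Y_i), \tag{4}
$$

*with equality when $\Sigma$ is block diagonal. Consequently, (4) is the smallest upper bound that depends on $\Sigma$ only through $M_{11},\dots,M_{dd}$.*

*Proof.* Keep the notation of Section 2, and put

$$
D=\operatorname{diag}(V_{11},\dots,V_{dd}),\qquad
\delta=|I+D^\top D|=\prod_{i=1}^d|I+2T_iS_i|.
$$

Replace the block $-I$ of $C$ by $-D^\top$:

$$
\widetilde C=\begin{pmatrix} I&V\\ -D^\top&I\end{pmatrix}.
$$

Row reduction gives $|\widetilde C|=|I+D^\top V|$. The matrix $I+D^\top V$ is block lower triangular and has the same diagonal blocks as $I+D^\top D$. Hence $|\widetilde C|=\delta$.

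The bottom half of $\widetilde C$ has squared volume $\delta$. The lemma now gives $\delta^2\le g(A)\,\delta$, that is,

$$
\delta\le g(A). \tag{5}
$$

By (1) and (2), this says that

$$
\mathsf E\prod_{i=1}^d\operatorname{etr}(-T_iX_{ii})\le\prod_{i=1}^d\mathsf E\operatorname{etr}(-T_iY_i).
$$

Integrating against $\mu_1\otimes\dots\otimes\mu_d$ proves (4).

If $\Sigma$ is block diagonal, then $V=D$, so (5) and (4) are equalities. Every choice of $M_{11},\dots,M_{dd}$ arises from such a $\Sigma$, which proves the last assertion. ∎

The upper bound in Theorem 1 depends on $\Sigma$ only through the $M_{ii}$, so (4) is always at least as good. For example, if every $\phi_i\equiv1$, then Theorem 1 gives $2^{p\alpha/2}$ and (4) gives $1$.

As a statement about block triangular matrices, (5) is due to Lin [4], who credits the case of $1\times1$ blocks to Drury. A Schur-complement estimate of the same kind appears in Appendix B of [2], where it is used only to prove finiteness. Schur complements also appear in the mixed-sign Gaussian bounds of Lan, Ouimet and Sun [5].

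**Corollary 3.** *Suppose that $(p_i-1)/2<\nu_i<\alpha/2-(p_i-1)/2$ for every $i$, and put*

$$
c_i=2^{-p_i\nu_i}\,\frac{\Gamma_{p_i}(\alpha/2-\nu_i)}{\Gamma_{p_i}(\alpha/2)} .
$$

*Then*

$$
\prod_{i=1}^d c_i\,|\Sigma_{ii}|^{-\nu_i}\;\le\;\mathsf E\prod_{i=1}^d|X_{ii}|^{-\nu_i}\;\le\;\prod_{i=1}^d c_i\,|S_i|^{-\nu_i}<\infty .
$$

*Proof.* The multivariate gamma integral [6, Theorem 2.1.11] states that, for $y\in\mathcal S_{++}^q$ and $a>(q-1)/2$,

$$
\int_{\mathcal S_{++}^q}\operatorname{etr}(-yu)\,|u|^{a-(q+1)/2}\,du=\Gamma_q(a)\,|y|^{-a}.
$$

With $a=\nu_i$, it shows that $\phi_i(x)=|x|^{-\nu_i}$ is completely monotone. With $a=\alpha/2-\nu_i$ and $y=(2S)^{-1}$, it shows that $\mathsf E|Y|^{-\nu_i}=c_i|S|^{-\nu_i}$ whenever $Y\sim\mathcal W_{p_i}(\alpha,S)$. The upper bound is now (4).

For the lower bound, use Theorem 1 to split off one factor at a time. At each step, replace the factors already removed by the completely monotone function $1$. This gives the lower bound $\prod_i\mathsf E|X_{ii}|^{-\nu_i}$. Finally, $X_{ii}\sim\mathcal W_{p_i}(\alpha,\Sigma_{ii})$ by (1) and uniqueness of Laplace transforms. ∎

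## 4. Comparison with the original proof

Both proofs use the Laplace transform (1), Tonelli's theorem and the triangular matrix $V$. Both obtain the lower bound from Fischer's inequality. They differ as follows.

| | Proof in [2] | This proof |
|---|---|---|
| Structure | Two propositions, then a separate argument for each bound | The chain (3), integrated once |
| Probabilistic tools beyond (1) | Laplace transform order, a second Wishart matrix, Wishart marginals | None |
| Matrix inequalities | Fischer's inequality, a parallelogram inequality, Loewner monotonicity of the determinant | The lemma, proved here |

The one remaining inequality cannot be avoided, because Theorem 1 implies it. Take $d=2$, $J=\{1\}$ and $\phi_i(x)=\operatorname{etr}(-tx/2)$ with $t>0$. By (1), the lower bound in Theorem 1 reads

$$
|I+t\Sigma|\le|I+t\Sigma_{11}|\,|I+t\Sigma_{22}|.
$$

Dividing by $t^p$ and letting $t\to\infty$ gives $|\Sigma|\le|\Sigma_{11}|\,|\Sigma_{22}|$. With $\Sigma=CC^\top$, this is the lemma for any $C$ with independent rows. For dependent rows the lemma is trivial. So every proof of Theorem 1 also proves the lemma, and Section 2 shows that no other matrix inequality is needed.

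## References

1. C. Genest and F. Ouimet, Miscellaneous results related to the Gaussian product inequality conjecture for the joint distribution of traces of Wishart matrices, *J. Math. Anal. Appl.* 523 (2023), 126951.
2. C. Genest, F. Ouimet and D. Richards, On the Gaussian product inequality conjecture for disjoint principal minors of Wishart random matrices, *Electron. J. Probab.* 29 (2024), no. 166; arXiv:2311.00202.
3. R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed., Cambridge University Press, 2013.
4. M. Lin, Determinantal inequalities for block triangular matrices, *Math. Inequal. Appl.* 18 (2015), 1079–1086; arXiv:1410.5143.
5. G. Lan, F. Ouimet and W. Sun, Results related to the Gaussian product inequality conjecture for mixed-sign exponents in arbitrary dimension, arXiv:2505.09976.
6. R. J. Muirhead, *Aspects of Multivariate Statistical Theory*, Wiley, 1982.
7. F. Ouimet and D. Greaves, A proof of the strong Gaussian product inequality conjecture, arXiv:2609.20234.
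8. A. Wei, Representations of the absolute value function and applications in Gaussian estimates, *J. Theoret. Probab.* 27 (2014), 1059–1070.
9. H. Wang, A subharmonicity principle with applications to product inequalities, arXiv:2611.40994.
10. G. Zhao, Stochastic operator algebras: intrinsic cumulant geometry, arXiv:2606.29292v7.
11. G. Zhao, Joint responses and induced Wishart orders, arXiv:2612.13579.
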